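\documentclass[12pt]{article}

\usepackage{latexsym,amsmath}
\usepackage{amssymb}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\qed}[0]{{\hspace*{\fill}\mbox{$\Box$}}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\E}{{\bf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\gl}{\lambda}

\begin{document}

\title{The second-order term in the number of union-closed families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $M_n$ be the number of union-closed families of subsets of an $n$-set, or equivalently the number of closure operators on an $n$-set, and put $N=\binom{n}{\lfloor n/2\rfloor}$. Alekseev showed in 1989 that $\log_2 M_n-N$ is $O(Nn^{-1/4}\log n)$. We determine the order of magnitude of this difference:
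$$
\log_2 M_n = N+\Theta(N/n).
$$
In Dedekind's problem of counting antichains, the corresponding difference is an exponentially small fraction of $N$.

More generally, we give each family weight $\gl^{g}$, where $g$ is its number of generators and $\gl>0$ is fixed, and show that the total weight is $(1+\gl)^{N+\Theta(N/n)}$. From such estimates we deduce that almost every union-closed family has about $N/2$ generators, that these lie at bounded average distance from the middle level, and that the family itself is close to the upper half of the Boolean lattice.

The proof uses the weighted form of Sapozhenko's approximation method, together with an entropy argument that removes the logarithmic cost of the approximation.
\end{abstract}

\section{Introduction and statement of results}

A family $\cF$ of subsets of $[n]=\{1,\ldots,n\}$ is {\em union-closed} if $\emptyset\in\cF$ and $X\cup Y\in\cF$ whenever $X,Y\in\cF$. Write $M_n$ for the number of such families. Taking complements, $M_n$ is also the number of closure operators (or Moore families) on $[n]$, of definite Horn functions of $n$ variables, and of systems of functional dependencies on $n$ attributes. Throughout we put
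$$
N=\binom{n}{\lfloor n/2\rfloor}=\Theta\left(2^n/\sqrt n\right).
$$

A {\em generator} of $\cF$ is a non-empty member that is not a union of smaller members. Say that a family $\cG$ is {\em irredundant} if each $G\in\cG$ has a {\em private element}, meaning an $x\in G$ that lies in no member of $\cG$ properly contained in $G$. Passing from $\cF$ to its set of generators is a bijection between union-closed and irredundant families. Every subfamily of an irredundant family is irredundant.

The estimation of $M_n$ is a companion to Dedekind's problem, which asks for the number $D_n$ of antichains in $2^{[n]}$. For that problem Kleitman \cite{Kleitman69} proved $\log_2 D_n\sim N$, and Kleitman and Markowsky \cite{KM} bounded the relative error by $O(\log n/n)$ (see also Kahn \cite{Kahn}). Korshunov \cite{Korshunov} then found the asymptotics of $D_n$, from which the relative error is seen to be exponentially small.

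Less has been known about $M_n$. Burosch, Demetrovics, Katona, Kleitman and Sapozhenko \cite{BDKKS} showed that $N\leq\log_2M_n\leq(2\sqrt2+o(1))N$, and Alekseev \cite{Alekseev} found the leading term:
\begin{equation}\label{eq-alekseev}
\log_2M_n=\left(1+O\left(n^{-1/4}\log n\right)\right)N.
\end{equation}
Later Balogh and Wagner \cite{BW} used hypergraph containers to obtain the bound $2^{(1+o(1))N}$ for the larger class of families in which no member is the union of two others. To our knowledge the error term in (\ref{eq-alekseev}) has not been improved, and its true size has remained open. Our main result determines it up to a constant factor.

\begin{thm}\label{thm-count}
There is an absolute constant $C$ such that for all $n\geq3$,
$$
\left(1+\frac{1}{n+2}\right)N\leq\log_2M_n\leq\left(1+\frac Cn\right)N.
$$
\end{thm}

The content of the theorem is the upper bound. The lower bound comes from a construction of Katona and Tarj\'an \cite{KT}. Combining the theorem with \cite{Korshunov} tells us by how much closure operators outnumber antichains.

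\begin{cor}
$M_n/D_n=\exp\left\{\Theta\left(2^n/n^{3/2}\right)\right\}$.
\end{cor}

An {\em antimatroid} on $[n]$ is a union-closed family containing $[n]$ in which every non-empty member has an element whose removal leaves a member. (Taking complements gives a convex geometry.)

\begin{cor}\label{cor-anti}
The number of antimatroids on $[n]$ is $2^{N+O(N/n)}$.
\end{cor}

Theorem \ref{thm-count} is the case $\gl=1$ of an estimate for the partition function
$$
Z_\gl=\sum_{\cG\subseteq2^{[n]}~{\rm irredundant}}\gl^{|\cG|}.
$$

\begin{thm}\label{thm-Z}
For each compact $I\subseteq(0,\infty)$ there is a constant $C$ such that for all $\gl\in I$ and $n\geq3$,
$$
(1+\gl)^{N+N/(n+2)}\leq Z_\gl\leq(1+\gl)^{N+CN/n}.
$$
\end{thm}

Bounds of this precision also describe a typical family. For $X\subseteq[n]$ write $h(X)=\left||X|-n/2\right|$, and let $\cU=\{X\subseteq[n]:|X|>n/2\}$.

\begin{thm}\label{thm-structure}
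Fix $\gl>0$. Choose an irredundant family $\cG$ with probability $\gl^{|\cG|}/Z_\gl$, and let $\cF$ be the union-closed family that it generates. There is a constant $C=C(\gl)$ such that, with probability at least $1-3e^{-N/n}$,
\begin{equation}\label{eq-size}
\left||\cG|-\frac{\gl N}{1+\gl}\right|\leq\frac{CN}{\sqrt n}
\end{equation}
and
\begin{equation}\label{eq-height}
\sum_{G\in\cG}h(G)\leq CN.
\end{equation}
Moreover,
\begin{equation}\label{eq-shape}
\E\,|\cF\triangle\cU|\leq C2^nn^{-1/4}.
\end{equation}
\end{thm}

When $\gl=1$ the family $\cF$ is uniformly distributed. So, for example, almost every union-closed family has $(1/2+o(1))2^n$ members.

We do not determine the constant in the second-order term, or show that $n(\log_2M_n-N)/N$ converges. The proof of the lower bound shows that $M_n/2^N$ is at least the number of binary codes of length $n$, constant weight $\lceil n/2\rceil-1$ and distance at least $4$. The best bounds that we know for the logarithm of that number differ by a factor of $2$. This is the same gap that arises in the enumeration of matroids \cite{BPP}.

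\medskip

Section \ref{sec-overview} describes the argument and the earlier ideas on which it draws. Section \ref{sec-prelim} collects some facts about the Boolean lattice and states the main technical result, Lemma \ref{lem-main}. The results above are deduced from this lemma in Section \ref{sec-proofs}, and the lemma is proved in Section \ref{sec-main}.

\section{Overview}\label{sec-overview}

A middle level of $2^{[n]}$ is irredundant. It stays irredundant if we add sets from the level below, provided that no middle set contains two of them, and there is room for about $N/n$ such sets. Summing over subfamilies gives the lower bound on $Z_\gl$.

For the upper bound we follow the scheme that Galvin \cite{Galvin}, building on Sapozhenko \cite{Sapozhenko}, used for the hard-core model on the hypercube. A small part of each configuration is used to specify an approximation to it. One bounds the number of approximations, and then the total weight of the configurations consistent with each one. When the result is close to the lower bound, the typical structure can be read off by comparing partition functions.

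The scheme applies here because a generator $G$ with private element $x$ excludes every $X$ with $x\in X\subsetneq G$, just as an occupied vertex excludes its neighbours. Recording $2^n/n^2$ well-chosen pairs $(G,x)$ confines essentially all of $\cG$ to a family $\cC$ of size $O(N)$, at negligible cost. Two difficulties remain.

The first is that $\cC$ may still contain two consecutive levels. To decide between them one needs a random sample of $\cG$ of density at least about $1/n$, and listing such a sample, as in \cite{Galvin,Sapozhenko}, costs at least a factor $\log n$ more than we can afford. We instead reveal the sample gradually and measure the weight that remains by conditional entropy. This yields a random $\cS\subseteq\cC$ such that the weight carried by $\cC$ is at most $(1+\gl)^{\E|\cS|}$, and such that $\cS$ has few comparable pairs at short distances.

The use of the chain rule in a random order goes back to Radhakrishnan \cite{Radhakrishnan}. The principle that conditioning on a random sample removes most correlations is the pinning lemma of Montanari \cite{Montanari} and of Raghavendra and Tan \cite{RT}. See \cite{KMPS} for a related use of conditioning in enumeration. We need a variant of the pinning lemma in which the potential is $\sqrt p$ in place of entropy, so that it is sensitive to small probabilities.

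The second difficulty is to show that $|\cS|\leq N+O(N/n)$. Standard chain counting gives a relative error of about $n^{-1/2}$, as in Kleitman's extremal theorem \cite{Kleitman76}. We place most of $\cS$ near the lower boundary of an auxiliary union-closed family, and count the edges of the cube by which that family is entered and left. The starting point is an observation used by Karpas \cite{Karpas}: a non-member covers at most one member. The gain comes from showing that if there are many ways to leave the family far below the middle level, then there are many ways to enter it that are of no use to $\cS$.

\section{Preliminaries}\label{sec-prelim}

Logarithms and entropies are natural unless a base is shown. We may assume that $n$ is large, since small $n$ can be absorbed in the constants. Implied constants may depend on the compact set $I$ and on parameters declared to be fixed. We write $X+y$ and $X-y$ for $X\cup\{y\}$ and $X\setminus\{y\}$. Set
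$$
\cW=\{X\subseteq[n]:h(X)\leq n/50\}.
$$
By Hoeffding's inequality, the number of sets outside $\cW$ is at most
\begin{equation}\label{eq-window}
2^{n+1}e^{-n/1250}=o(N/n).
\end{equation}

The {\em random chain below} $Y$ is obtained by deleting the elements of $Y$ one at a time in a uniformly random order. For $Y\in\cW$ it has the following two properties.
\begin{itemize}
\item[(C1)] For $x\in Y$, the probability that the chain includes a member of $\cW$ not containing $x$ is at most $(n/25)/|Y|\leq1/12$.
\item[(C2)] For fixed $m$, a given $X\in\cW$ with $|X|\leq|Y|-m$ is on the chain with probability at most $\binom{|Y|}{m}^{-1}=O(n^{-m})$.
\end{itemize}
The next lemma is a form of the LYM inequality.

\begin{lemma}\label{lem-chain}
Let $\cY\subseteq2^{[n]}$ and let $m\geq1$ be an integer. Suppose that for each $Y\in\cY$, the random chain below $Y$ includes a member of $\cY$ of size at most $|Y|-m$ with probability at most $1/2$. Then $|\cY|\leq2mN$.
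\end{lemma}

\noindent{\em Proof}: For $Y\in\cY$, consider the event that the random chain below $[n]$ includes $Y$ but no member of $\cY$ of size at most $|Y|-m$. Each such event has probability at least $1/(2N)$, and at most $m$ of them can occur together. \qed

\medskip

For $x\in G$ define the {\em cone}
$$
K(G,x)=\{X:x\in X\subsetneq G\}.
$$
Say that $\cC\subseteq\cW$ is {\em thin} if each $G\in\cC$ has an element $x(G)$ with $|K(G,x(G))\cap\cC|\leq n^2$. Subfamilies of thin families are thin.

\begin{cor}\label{cor-thin}
Every thin family has at most $6N$ members.
\end{cor}

\noindent{\em Proof}: Apply Lemma \ref{lem-chain} with $m=3$. By (C1) and (C2) the relevant probability is at most $1/12+O(n^2\cdot n^{-3})$. \qed

\medskip

Now let $\cF$ be union-closed. Each $Y\subseteq[n]$ contains a unique maximal member of $\cF$, its {\em interior} $Y^\circ$. An {\em edge} is a pair $(Y,Z)$ with $Y\subset Z$ and $|Z|=|Y|+1$. We call $Y$ its {\em bottom} and $Z$ its {\em top}. The edge is an {\em entrance} if $Y\notin\cF$ and $Z\in\cF$, and an {\em exit} if $Y\in\cF$ and $Z\notin\cF$. Write ${\rm In}(\cF)$ and ${\rm Out}(\cF)$ for the sets of entrances and exits, and put
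$$
\Lambda(\cF)=\sum_{X\in\cF\triangle\cU}h(X).
$$
Separating the sets with $h(X)\leq B$ from the others, we have for every $B>0$
\begin{equation}\label{eq-symdiff}
|\cF\triangle\cU|\leq(2B+1)N+\Lambda(\cF)/B.
\end{equation}

\begin{lemma}\label{lem-edges}
Let $\cF$ be union-closed. Each set is the top of at most one exit. Furthermore
\begin{equation}\label{eq-balance}
|{\rm In}(\cF)|-|{\rm Out}(\cF)|=\lceil n/2\rceil N-2\Lambda(\cF)
\end{equation}
and
\begin{equation}\label{eq-moment}
\sum_{(Y,Z)\in{\rm In}(\cF)}(1+h(Z))\leq n|\cF\triangle\cU|+O(nN).
\end{equation}
\end{lemma}

\noindent{\em Proof}: The bottom of an exit is the interior of its top, which gives the first assertion.

Summing $\one_\cF(Z)-\one_\cF(Y)$ over all edges shows that the left side of (\ref{eq-balance}) equals $\sum_{X\in\cF}(2|X|-n)$. With $\cU$ in place of $\cF$ the same sum counts the $\lceil n/2\rceil N$ edges whose bottom has size $\lfloor n/2\rfloor$. Each $X\in\cF\triangle\cU$ lowers the sum by $2h(X)$, so (\ref{eq-balance}) holds. The calculation also shows that
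$$
\sum_{X\subseteq[n]}h(X)=\sum_{X\in\cU}2h(X)=\lceil n/2\rceil N.
$$

For (\ref{eq-moment}), put $h_j=|j-n/2|$ and give the edge $(Y,Z)$ weight $h(Z)$. The weight of the entrances minus the weight of the exits is $\sum_{X\in\cF}\gamma(|X|)$, where
$$
\gamma(j)=jh_j-(n-j)h_{j+1}=(2j-n)h_j+(n-j)(h_j-h_{j+1}).
$$
With $\cU$ in place of $\cF$ this sum is at most $nN$. We have $\gamma(j)\leq n$ for $j\leq n/2$ and $\gamma(j)\geq-n$ for $j>n/2$, so the sum for $\cF$ is at most $nN+n|\cF\triangle\cU|$. The exits have total weight at most $\sum_Xh(X)\leq nN$. Finally, (\ref{eq-balance}) gives $|{\rm In}(\cF)|\leq nN+2^n=O(nN)$. \qed

\medskip

All of our upper bounds come from the following estimate, in which sets far from the middle level receive slightly larger weight. It is proved in Section \ref{sec-main}.

\begin{lemma}\label{lem-main}
Let $I\subseteq(0,\infty)$ be compact. Uniformly for $\gl\in I$,
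$$
\sum_{\cG~{\rm irredundant}}\gl^{|\cG|}\exp\left\{\frac1n\sum_{G\in\cG}h(G)\right\}\leq(1+\gl)^N\exp\left\{O(N/n)\right\}.
$$
\end{lemma}

\section{Proofs of the main theorems}\label{sec-proofs}

\subsection{Proof of Theorems \ref{thm-count} and \ref{thm-Z}}

Since $M_n=Z_1$, it is enough to prove Theorem \ref{thm-Z}. The upper bound follows at once from Lemma \ref{lem-main}.

For the lower bound let $k=\lceil n/2\rceil$. Following Graham and Sloane \cite{GS}, classify the $(k-1)$-subsets of $[n]$ by the sum of their elements modulo $n$. Some class $\cA$ has
$$
|\cA|\geq\frac1n\binom{n}{k-1}\geq\frac{N}{n+2},
$$
and no $k$-set contains two members of $\cA$. Hence $\cA\cup\binom{[n]}{k}$ is irredundant, and its subfamilies contribute $(1+\gl)^{N+|\cA|}$ to $Z_\gl$. \qed

\subsection{Proof of Theorem \ref{thm-structure}}

Lemma \ref{lem-main} and the bound $Z_\gl\geq(1+\gl)^N$ give
$$
\E\exp\left\{\frac1n\sum_{G\in\cG}h(G)\right\}\leq\exp\{O(N/n)\}.
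$$
For $\varepsilon=\pm n^{-1/2}$, Theorem \ref{thm-Z} and a Taylor expansion of $\log(1+\gl e^\varepsilon)$ give
$$
\E e^{\varepsilon|\cG|}=\frac{Z_{\gl e^\varepsilon}}{Z_\gl}\leq\exp\left\{\frac{\varepsilon\gl N}{1+\gl}+O(N/n)\right\}.
$$
Three applications of Markov's inequality now yield (\ref{eq-size}) and (\ref{eq-height}) with the stated probability. Since $e^{-N/n}n2^n=o(1)$, it follows that
\begin{equation}\label{eq-means}
\E|\cG|=\frac{\gl N}{1+\gl}+O(N/\sqrt n)\qquad\mbox{and}\qquad\E\sum_{G\in\cG}h(G)=O(N).
\end{equation}

To prove (\ref{eq-shape}) we show that $\cF$ has many entrances. Each $G\in\cG$ is the top of at least $|G|-1$ entrances, since no proper subset of $G$ containing a private element of $G$ is in $\cF$.

To find more, let $\cA$ be the family of those $X\notin\cG$ for which $\cG\cup\{X\}$ is irredundant. Note that $\cA\cap\cF=\emptyset$. The map $(\cG,X)\mapsto(\cG\cup\{X\},X)$ is a bijection from pairs with $X\in\cA$ to pairs consisting of an irredundant family and one of its members, and it multiplies probabilities by $\gl$. So the expected number of edges $(X,Z)$ with $X\in\cA$ is
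$$
\frac1\gl\,\E\sum_{G\in\cG}(n-|G|).
$$
Call such an edge {\em bad} if $Z\notin\cF\setminus\cG$. In that case $Z$ contains at most one member of $\cG$ of size $|Z|-1$, and hence at most two members of $\cG\cup\{X\}$ of that size. By the same bijection, the expected number of bad edges is at most $2^{n+1}/\gl$. The edges that are not bad are entrances whose tops are not generators. Using (\ref{eq-means}) we obtain
$$
\E|{\rm In}(\cF)|\geq\E\sum_{G\in\cG}\left(|G|-1+\frac{n-|G|}{\gl}\right)-\frac{2^{n+1}}{\gl}\geq\frac{nN}{2}-O(2^n).
$$
There are at most $2^n$ exits, so (\ref{eq-balance}) gives $\E\Lambda(\cF)=O(2^n)$. Taking $B=n^{1/4}$ in (\ref{eq-symdiff}) proves (\ref{eq-shape}). \qed

\subsection{Proof of Corollary \ref{cor-anti}}

The upper bound follows from Theorem \ref{thm-count}. For the lower bound let $m=\lceil\log_2n\rceil$. For each $i$ with $n-m\leq i\leq n$, put $k_i=\lfloor n/2\rfloor-2(n-i)$ and choose any $\cA_i\subseteq\binom{[i-1]}{k_i}$. Let $\cF$ consist of those $X$ such that every $i\in X$ with $i\geq n-m$ satisfies
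$$
|X\cap[i-1]|>k_i\qquad\mbox{or}\qquad X\cap[i-1]\in\cA_i.
$$
The displayed condition is preserved when $X$ grows, so $\cF$ is union-closed. It contains $[n]$ and is closed under deleting the largest element of a member, so it is an antimatroid.

If $A\in\binom{[i-1]}{k_i}$ and $n-m\leq j<i$, then $|A\cap[j-1]|\geq k_i-(i-j)>k_j$. Thus $A+i\in\cF$ if and only if $A\in\cA_i$, and different choices give different antimatroids. For $i=n-\ell$ we have $|k_i-(i-1)/2|=O(\ell+1)$, and the largest binomial coefficient of order $i-1$ is at least $2^{-\ell-1}N$. So the base $2$ logarithm of the number of choices is
$$
\sum_{i=n-m}^n\binom{i-1}{k_i}\geq\sum_{\ell=0}^m\frac{N}{2^{\ell+1}}\left(1-O\left(\frac{(\ell+1)^2}{n}\right)\right)\geq N-O(N/n).
$$
\qed

\section{Proof of Lemma \ref{lem-main}}\label{sec-main}

We divide the argument into three lemmas. The first assigns a thin approximation to each irredundant family. The second bounds the weight consistent with an approximation in terms of a random subfamily of it. The third bounds the size of that subfamily. For $\cS\subseteq2^{[n]}$ and $j\geq1$, write $e_j(\cS)$ for the number of pairs $X\subset G$ in $\cS$ with $|G\setminus X|=j$.

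\begin{lemma}\label{lem-approx}
There is a collection of at most $\exp\{o(N/n)\}$ thin families such that every irredundant $\cG\subseteq\cW$ is contained in one of them.
\end{lemma}

\begin{lemma}\label{lem-sample}
Let $\cC\subseteq2^{[n]}$, let $(\gl_X)_{X\in\cC}$ be weights from a fixed compact subset of $(0,\infty)$, and put
$$
Z(\cC)=\sum_{\cG\subseteq\cC~{\rm irredundant}}~\prod_{G\in\cG}\gl_G.
$$
There is a random family $\cS\subseteq\cC$ such that
\begin{equation}\label{eq-Sweight}
\log Z(\cC)\leq\E\sum_{X\in\cS}\log(1+\gl_X)
\end{equation}
and, for each fixed $j\geq1$,
\begin{equation}\label{eq-Spairs}
\E\,e_j(\cS)=O\left(n^{j-1}|\cC|\right).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem-size}
Fix $A\geq0$. Every thin family $\cS$ satisfies
$$
\sum_{G\in\cS}\left(1+\frac{Ah(G)}{n}\right)\leq N+O\left(\frac Nn+\sum_{j=1}^7\frac{e_j(\cS)}{n^j}\right).
$$
\end{lemma}

We first check that these imply Lemma \ref{lem-main}. Put $\gl_X=\gl e^{h(X)/n}$, so that the sum to be bounded is $Z(2^{[n]})$. These weights lie in a fixed compact set. With $A=\max_{\gl\in I}1/\log(1+\gl)$ we have
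$$
\log(1+\gl_X)\leq\log(1+\gl)+\frac{h(X)}{n}\leq\left(1+\frac{Ah(X)}{n}\right)\log(1+\gl).
$$
If $\cC$ is thin then $|\cC|\leq6N$, and the family $\cS$ supplied by Lemma \ref{lem-sample} is thin. Lemmas \ref{lem-sample} and \ref{lem-size} therefore give
$$
\log Z(\cC)\leq N\log(1+\gl)+O(N/n).
$$
Summing over the families $\cC$ of Lemma \ref{lem-approx} and using (\ref{eq-window}),
$$
Z(2^{[n]})\leq\prod_{X\notin\cW}(1+\gl_X)\sum_\cC Z(\cC)\leq(1+\gl)^N\exp\{O(N/n)\},
$$
as required.

\medskip

\noindent{\em Proof of Lemma \ref{lem-approx}}: We adapt the greedy approximation procedure of \cite{Galvin,Sapozhenko} (see also \cite{KW}), with cones in place of neighbourhoods.

Given an irredundant $\cG\subseteq\cW$, choose a private element $x_G$ for each $G\in\cG$. Begin with $\cV=\cW$. As long as some $G\in\cG$ has $|K(G,x_G)\cap\cV|>n^2$, record one such pair $(G,x_G)$ and delete its cone from $\cV$. No member of $\cG$ is ever deleted. When the procedure stops, set
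$$
\cC=\left\{G\in\cV:|K(G,x)\cap\cV|\leq n^2~\mbox{for some}~x\in G\right\}.
$$
Then $\cC$ is thin and contains $\cG$. It is determined by the set of recorded pairs, which has at most $2^n/n^2$ members, drawn from at most $n2^n$ possibilities. The number of such sets is at most $(en^3)^{2^n/n^2}=\exp\{o(N/n)\}$. \qed

\medskip

\noindent{\em Proof of Lemma \ref{lem-sample}}: Let $\cG$ be a random irredundant subfamily of $\cC$, chosen with probability proportional to $\prod_{G\in\cG}\gl_G$. For $t\in[0,1]$ let $\cR=\cR_t$ contain each member of $\cC$ independently with probability $t$, and independently of $\cG$. For $X\in\cC$ define
$$
p_X=\Pr\left(X\in\cG~\big|~\cR,~\cG\cap(\cR\setminus\{X\})\right).
$$
This does not depend on whether $X\in\cR$.

We will use the function $\varphi(p)=p\log(e/p)$ on $[0,1]$. It is increasing and concave, with $\varphi(0)=0$ and $\varphi(1)=1$. Consequently $\varphi(p)\geq p$, and $\varphi(p')\leq r\varphi(p)$ whenever $p'\leq rp$ and $r\geq1$. Elementary calculus also gives
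\begin{equation}\label{eq-calculus}
\varphi(p)\leq2\sqrt p\qquad\mbox{and}\qquad\sqrt p\,\log^2(e/p)\leq4.
\end{equation}

\medskip

\noindent{\em Construction of $\cS$.} Let $\eta$ be the binary entropy function and put $g_X(p)=\eta(p)+p\log\gl_X$. By the definition of the law of $\cG$,
$$
\log Z(\cC)=H(\cG)+\sum_{X\in\cC}\Pr(X\in\cG)\log\gl_X.
$$
Give the members of $\cC$ independent uniform times in $[0,1]$, expand $H(\cG)$ by the chain rule in the resulting order, and average over the times. The result is
$$
\log Z(\cC)=\int_0^1\sum_{X\in\cC}\E\,g_X(p_X)\,dt.
$$
Since $g_X$ is concave, Jensen's inequality shows that the integrand is non-increasing in $t$. So $\log Z(\cC)$ is at most the average of the integrand over $[0,1/2]$.

The maximum of $g_X$ is $\log(1+\gl_X)$, and $\eta\leq\varphi$. Hence
$$
s_X:=\frac{\max\{g_X(p_X),0\}}{\log(1+\gl_X)}
$$
lies in $[0,1]$ and is $O(\varphi(p_X))$. Choose $t$ uniformly from $[0,1/2]$. Given $t$, $\cR$ and $\cG$, put each $X$ in $\cS$ independently with probability $s_X$. Then (\ref{eq-Sweight}) holds. For (\ref{eq-Spairs}) it is enough to show that
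\begin{equation}\label{eq-goal}
\int_0^{1/2}\sum_{(X,G)}\E\left[\varphi(p_X)\varphi(p_G)\right]dt=O(\kappa|\cC|),
\end{equation}
where $\kappa=jn^{j-1}$. Here and below, $\sum_{(X,G)}$ runs over pairs $X\subset G$ in $\cC$ with $|G\setminus X|=j$.

\medskip

\noindent{\em Negative correlations.} For distinct $X,Y\in\cC$, let $\cB_{XY}$ be the $\sigma$-field generated by $\cR\setminus\{X,Y\}$ and its intersection with $\cG$. Write
$$
a=\Pr(X\in\cG\mid\cB_{XY}),\quad b=\Pr(Y\in\cG\mid\cB_{XY}),\quad c=\Pr(X,Y\in\cG\mid\cB_{XY}).
$$
Say that the pair {\em repels} if $c\leq ab/4$. Summing over ordered pairs, put
$$
D(t)=\sum_{X\neq Y}\E\left[b\sqrt a\,\one\{c\leq ab/4\}\right].
$$
We claim that
\begin{equation}\label{eq-pinning}
\int_0^1D(t)\,dt\leq8|\cC|.
\end{equation}

The function $f(t)=\sum_X\E\sqrt{p_X}$ is a polynomial in $t$ with values in $[0,|\cC|]$ on $[0,1]$. Let $a'$ be the conditional probability that $X\in\cG$, given $\cB_{XY}$ and $\one\{Y\in\cG\}$. Differentiating with respect to each inclusion probability in turn gives
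$$
-f'(t)=\sum_{X\neq Y}\E\left[\sqrt a-\sqrt{a'}\right].
$$
If $a=0$ then $a'=0$. If $a>0$ then, since $\E[a'\mid\cB_{XY}]=a$,
$$
\E\left[\sqrt a-\sqrt{a'}~\Big|~\cB_{XY}\right]=\frac{1}{2\sqrt a}\,\E\left[\left(\sqrt a-\sqrt{a'}\right)^2~\Big|~\cB_{XY}\right].
$$
This is non-negative. For a repelling pair we have $a'=c/b\leq a/4$ on the event $Y\in\cG$, so the expression is at least $b\sqrt a/8$. Thus $D(t)\leq-8f'(t)$, which proves (\ref{eq-pinning}).

\medskip

\noindent{\em A single pair.} Fix $t\in(0,1/2]$ and a pair $(X,G)$ from (\ref{eq-goal}), and define $a,b,c$ as above with $Y=G$. We first show that
\begin{equation}\label{eq-decouple}
\E\left[\varphi(p_X)\varphi(p_G)\mid\cB_{XG},\cR\right]\leq c+4\varphi(a)\varphi(b).
\end{equation}
By Jensen's inequality, the conditional expectations of $\varphi(p_X)$ and $\varphi(p_G)$ are at most $\varphi(a)$ and $\varphi(b)$ respectively. If $b\geq1/2$, the left side of (\ref{eq-decouple}) is therefore at most $\varphi(a)\leq2\varphi(a)\varphi(b)$. The case $a\geq1/2$ is symmetric.

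So suppose that $a,b<1/2$. On the event $G\notin\cG$ we have $p_X\leq a/(1-b)\leq2a$, whether or not $G\in\cR$. This event therefore contributes at most $2\varphi(a)\varphi(b)$, and by symmetry so does the event $X\notin\cG$. The event that both sets are in $\cG$ contributes at most $c$. This proves (\ref{eq-decouple}).

If $G\in\cG$, then every member of $\cG$ properly inside $G$ omits a given private element of $G$. So
\begin{equation}\label{eq-few}
G\in\cG\quad\Longrightarrow\quad|\{X\in\cG:X\subset G,~|G\setminus X|=j\}|\leq\kappa.
\end{equation}
In particular $\sum_{(X,G)}\E\,c\leq\kappa|\cC|$.

Next consider $\varphi(a)\varphi(b)$. When $a\leq b$ it is at most $ab\log^2(e/a)\leq4b\sqrt a$, by (\ref{eq-calculus}), and when $b\leq a$ it is likewise at most $4a\sqrt b$. So repelling pairs contribute at most $4D(t)$ to $\sum_{(X,G)}\E[\varphi(a)\varphi(b)]$. For a pair that does not repel we have $a<4q$, where $q=c/b$ (set $q=0$ if $b=0$). Altogether,
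\begin{equation}\label{eq-reduced}
\sum_{(X,G)}\E\left[\varphi(p_X)\varphi(p_G)\right]\leq\kappa|\cC|+16D(t)+16\sum_{(X,G)}\E\left[\varphi(q)\varphi(b)\right].
\end{equation}

\medskip

\noindent{\em The sets below a revealed generator.} It remains to bound the last sum in (\ref{eq-reduced}). Since $q$ and $b$ are $\cB_{XG}$-measurable,
$$
\E[\varphi(q)\varphi(b)]=\E\left[\one\{G\in\cG\}\,\varphi(q)\log(e/b)\right].
$$
The event $\{G\in\cR,~X\notin\cR\}$ is independent of $(\cG,\cR\setminus\{X,G\})$ and has probability $t(1-t)\geq t/2$. When it occurs and $G\in\cG$, we have $q=p_X$ and $b=p_G$. Put
$$
L_G=\log(e/p_G),\qquad\cX_G=\{X\in\cC\setminus\cR:X\subset G,~|G\setminus X|=j\}.
$$
Then
\begin{equation}\label{eq-revealed}
\sum_{(X,G)}\E[\varphi(q)\varphi(b)]\leq\frac2t\,\E\sum_{G\in\cR\cap\cG}L_G\sum_{X\in\cX_G}\varphi(p_X).
\end{equation}

Condition on $\cR$ and $\cR\cap\cG$, and fix $G\in\cR\cap\cG$. For each $X\in\cX_G$, the conditional probability that $X\in\cG$ is $p_X$. Define
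$$
\pi=\sum_{X\in\cX_G}p_X,\qquad\sigma=\sum_{X\in\cX_G}\sqrt{p_X},\qquad\Pi_G=\sum_{X,Y\in\cX_G:~X\cup Y=G}p_Y\sqrt{p_X}.
$$
By (\ref{eq-few}), $\pi\leq\kappa$. We claim that for every $\theta\in(0,1]$,
\begin{equation}\label{eq-local}
\sum_{X\in\cX_G}\varphi(p_X)\leq4\kappa+2\kappa\log(1/\theta)+4\theta\Pi_G.
\end{equation}
If $\sigma\leq2\kappa$ this follows from (\ref{eq-calculus}). Suppose that $\sigma>2\kappa$. For each $Y\in\cX_G$, at most $\kappa$ sets $X\in\cX_G$ have $X\cup Y\neq G$, since for these $G\setminus X$ must meet $G\setminus Y$. Hence $\Pi_G\geq\pi(\sigma-\kappa)\geq\pi\sigma/2$. By concavity of the logarithm,
\begin{eqnarray*}
\sum_{X\in\cX_G}\varphi(p_X)&\leq&\pi+2\pi\log(\sigma/\pi)\\
&=&\pi+2\pi\log(1/\pi)+2\pi\log(1/\theta)+2\pi\log(\theta\sigma)\\
&\leq&\kappa+2+2\kappa\log(1/\theta)+2\theta\pi\sigma,
\end{eqnarray*}
and (\ref{eq-local}) follows.

Take $\theta=t/L_G$ in (\ref{eq-local}). Since $L_G\geq1$ and $\log L_G\leq L_G-1$, we get
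\begin{equation}\label{eq-local2}
L_G\sum_{X\in\cX_G}\varphi(p_X)\leq4\kappa L_G^2\log(e/t)+4t\,\Pi_G.
\end{equation}
For the first term on the right, (\ref{eq-calculus}) gives
$$
\E\left[\one\{G\in\cR\cap\cG\}L_G^2\right]=t\,\E\left[p_G\log^2(e/p_G)\right]\leq4t.
$$
For the second, let $(X,Y)$ be a pair appearing in $\Pi_G$ with $G\in\cR\cap\cG$. Neither set is in $\cR$, so this pair has $a=p_X$ and $b=p_Y$. It has $c=0$, because a member of $\cG$ is not the union of two others, and so it repels. The pair also determines $G$. Therefore
$$
\E\sum_{G\in\cR\cap\cG}\Pi_G\leq D(t).
$$
Inserting these bounds and (\ref{eq-local2}) into (\ref{eq-revealed}),
$$
\sum_{(X,G)}\E[\varphi(q)\varphi(b)]\leq32\kappa|\cC|\log(e/t)+8D(t).
$$
Since $\log(e/t)$ is integrable at $0$, this combines with (\ref{eq-reduced}) and (\ref{eq-pinning}) to give (\ref{eq-goal}). \qed

\medskip

\noindent{\em Proof of Lemma \ref{lem-size}}: Fix elements $x(G)$, for $G\in\cS$, as in the definition of a thin family. Recall that $|\cS|\leq6N$ by Corollary \ref{cor-thin}. Each summand in the lemma is $O(1)$, so we are free to discard $O(N/n)$ members of $\cS$.

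\medskip

\noindent{\em An auxiliary family.} For $y\in Y\subseteq[n]$, say that $(Y,y)$ is {\em blocked} if more than $n^3$ sets $G\in\cS$ satisfy $Y\subseteq G$ and $x(G)=y$. Let
$$
\cF=\{Y\subseteq[n]:\mbox{no pair $(Y,y)$ is blocked}\}.
$$
If $(Y,y)$ is blocked and $y\in Y'\subseteq Y$, then $(Y',y)$ is blocked. It follows that $\cF$ is union-closed, and that $(Y,y)$ is unblocked whenever $y\in Y^\circ$. From now on, interiors, entrances and exits refer to $\cF$, and $\Lambda=\Lambda(\cF)$.

Since $\cS$ is thin, there are at most $(n^2+1)|\cS|$ pairs $Y,G\in\cS$ with $x(G)\in Y\subseteq G$. Each $Y\in\cS\setminus\cF$ is the first member of more than $n^3$ of them, so $|\cS\setminus\cF|=O(N/n)$.

Next count the pairs $(Y,G)$ with $Y\subseteq G\in\cS$ and $x(G)\in Y^\circ$. In each of these $(Y,x(G))$ is unblocked, so there are at most $n2^n\cdot n^3$ of them. Hence at most $2^n/n^2=o(N/n)$ sets $G$ appear in more than $n^6$ such pairs.

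After discarding these two kinds of sets we are left with $\cS'\subseteq\cS\cap\cF$ such that
\begin{equation}\label{eq-clean}
\left|\{Y\subseteq G:x(G)\in Y^\circ\}\right|\leq n^6\qquad\mbox{for every}~G\in\cS'.
\end{equation}

Say that $X\in\cF$ is {\em marked} if $x(G)\in X\subseteq G$ for some $G\in\cS'$. A {\em tie} of $X\in\cF$ is a set $T\subseteq[n]\setminus X$ of size $2$ or $3$ such that $X\cup T\in\cF$, but $X\cup T'\notin\cF$ for every non-empty $T'\subsetneq T$. If $T$ is a tie of $X$ and $Z=X\cup T$, then for each $z\in T$ the edge $(Z-z,Z)$ is an entrance, and $(Z-z)^\circ=X$. Such an entrance therefore determines both $X$ and $T$. In particular, distinct ties that lead to the same set $Z$ are disjoint. We call an entrance {\em tied} if it arises in this way from an unmarked $X$, and we write $\tau$ for the number of tied entrances.

\medskip

\noindent{\em Counting exits.} We claim that
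\begin{equation}\label{eq-exits}
|{\rm Out}(\cF)|\leq\tau+\Lambda+O(N).
\end{equation}
Recall that an exit is determined by its top $Y$, and that $|Y\setminus Y^\circ|=1$.

We begin with the exits whose bottom is marked. Let $\cY$ be the family of their tops that lie in $\cW$. Consider $Y\in\cY$, with $Y=X+y$ and $X=Y^\circ$, and choose $G\in\cS'$ with $x:=x(G)\in X\subseteq G$. If $x,y\in Y'\subseteq Y$, then $y\notin(Y')^\circ$, so $(Y')^\circ=(Y'-y)^\circ$. Since $Y'-y\subseteq G$, (\ref{eq-clean}) shows that for all but $n^6$ such sets $Y'$ the interior omits both $x$ and $y$, and then $Y'\notin\cY$. By (C1) and (C2), the random chain below $Y$ includes a member of $\cY$ of size at most $|Y|-7$ with probability at most $1/6+O(1/n)$. Lemma \ref{lem-chain} gives $|\cY|\leq14N$. In view of (\ref{eq-window}), there are $O(N)$ exits with marked bottom.

An exit whose top $Y$ has $|Y|\geq n/2+1$ has $Y\in\cU\setminus\cF$ and $h(Y)\geq1$. So there are at most $\sum_{Y\in\cU\setminus\cF}h(Y)$ of these. There are $O(N)$ exits with $n/2-19<|Y|<n/2+1$.

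Every remaining exit has an unmarked bottom $X\in\cF\setminus\cU$ with $h(X)\geq20$. For such an $X$ put
$$
J(X)=\{y\notin X:X+y\notin\cF\},\qquad d(X)=|J(X)|,
$$
so that $d(X)$ is the number of exits with bottom $X$. The sets with $d(X)\leq h(X)$ account for at most $\sum_{X\in\cF\setminus\cU}h(X)$ exits. The sets with at least $d(X)$ ties account for at most $\tau$ exits.

Suppose then that $d=d(X)>h(X)\geq20$ and that $X$ has fewer than $d$ ties. The number of $3$-subsets $T$ of $J(X)$ that contain no tie is at least
$$
\binom d3-d^2\geq\frac{d^3}{20}.
$$
For each of these $(X\cup T)^\circ=X$, since a minimal non-empty $T'\subseteq T$ with $X\cup T'\in\cF$ would be a tie. So the sets $X\cup T$ are distinct as $X$ and $T$ vary. Summing over the sets $X$ of this last kind that have a given size $i$, we get $\sum d(X)^3\leq20\binom{n}{i+3}\leq20N$, and hence
$$
\sum d(X)\leq\frac{20N}{(n/2-i)^2}.
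$$
The sum of these bounds over $i\leq n/2-20$ is $O(N)$. This proves (\ref{eq-exits}). Together with (\ref{eq-balance}) it gives
\begin{equation}\label{eq-untied}
|{\rm In}(\cF)|-\tau\leq\frac{nN}{2}-\Lambda+O(N).
\end{equation}

\medskip

\noindent{\em Assigning entrances to members of $\cS'$.} For $G\in\cS'$, let $G=G_0\supset G_1\supset\cdots\supset G_7$ be the start of the random chain below $G$. Say that the chain is {\em good for $G$} if
\begin{itemize}
\item[(i)] $G_7\notin\cF$;
\item[(ii)] none of the seven edges $(G_{i+1},G_i)$ is a tied entrance; and
\item[(iii)] none of $G_1,\ldots,G_7$ belongs to $\cS$.
\end{itemize}

If (i) fails, then either $x(G)\notin G_7$ or $x(G)\in G_7^\circ$. By (\ref{eq-clean}) this has probability at most $7/|G|+n^6\binom{|G|}{7}^{-1}=O(1/n)$.

For (ii), suppose that $(G_{i+1},G_i)$ is a tied entrance, arising from a tie $T$ of an unmarked set $X$. Since $X\subseteq G$, we must have $x(G)\notin X$. So either $x(G)\notin G_i$, which has probability $i/|G|$, or $x(G)\in T$. Given $G_i$, at most one tie leading to $G_i$ contains $x(G)$, and the next element deleted lies in that tie with probability at most $3/|G_i|$. Thus (ii) also fails with probability $O(1/n)$.

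Finally, the sum over $G\in\cS'$ of the probabilities that (iii) fails is $O(\sum_{j\leq7}e_j(\cS)n^{-j})$. It is therefore enough to prove that
\begin{equation}\label{eq-good}
\Sigma:=\sum_{G\in\cS'}\left(1+\frac{Ah(G)}{n}\right)\Pr(\mbox{the chain is good for $G$})\leq N+O(N/n).
\end{equation}

Consider the random chain below $[n]$. It passes through $G$ with probability $\binom{n}{|G|}^{-1}$. So $\Sigma$ is the expected sum of $\binom{n}{|G|}(1+Ah(G)/n)$ over those $G\in\cS'$ that lie on this chain and for which it is good. Assign to each such $G$ the highest entrance $(Y,Z)$ among the seven edges below it. This entrance exists by (i), since $G\in\cF$, and it is not tied by (ii). By (iii), different sets $G$ on the chain are assigned different entrances.

We have $G\in\cW$ and $0\leq|G|-|Z|\leq6$. Hence each of $\binom{n}{|G|}/\binom{n}{|Z|}$, $1+Ah(G)/n$ and $n/(2|Z|)$ is $1+O((1+h(Z))/n)$. So there is a constant $C_1=C_1(A)$ with
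$$
\binom{n}{|G|}\left(1+\frac{Ah(G)}{n}\right)\leq|Z|\binom{n}{|Z|}\cdot\frac2n\left(1+\frac{C_1(1+h(Z))}{n}\right).
$$
The edge $(Y,Z)$ lies on the chain with probability $\left(|Z|\binom{n}{|Z|}\right)^{-1}$. Summing over entrances that are not tied, and applying (\ref{eq-untied}) and (\ref{eq-moment}), we obtain
\begin{eqnarray*}
\Sigma&\leq&\frac2n\left(|{\rm In}(\cF)|-\tau+\frac{C_1}{n}\sum_{(Y,Z)\in{\rm In}(\cF)}(1+h(Z))\right)\\
&\leq&N+\frac2n\Big(C_1|\cF\triangle\cU|-\Lambda+O(N)\Big).
\end{eqnarray*}
By (\ref{eq-symdiff}) with $B=C_1$, we have $C_1|\cF\triangle\cU|-\Lambda\leq C_1(2C_1+1)N$. This gives (\ref{eq-good}) and completes the proof. \qed

\end{document}
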